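\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\A}{{\mathscr A}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\rr}{{\mathbb R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the structure theorem\\ for \'etale fibrations of $L_\infty$-bundles}
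\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the structure theorem of Behrend, Liao and Xu for \'etale fibrations of $L_\infty$-bundles. Their iterated homotopy transfer is replaced by the quotient of the algebra of functions by one differential ideal. The argument also shows that a single transfer embedding always suffices. The inverse function theorem for $L_\infty$-bundles follows.

\medskip
\noindent 2020 Mathematics Subject Classification 58A50.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

This note concerns $L_\infty$-bundles, the finite-dimensional models for derived $C^\infty$-manifolds studied by Behrend, Liao and Xu in \cite{BLX1}. Its purpose is to simplify the proof of their structure theorem for \'etale fibrations \cite[Theorem~2.2]{BLX2}.

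An \emph{$L_\infty$-bundle} $\M=(M,L,\lambda)$ is a graded vector bundle $L=L^1\oplus\ldots\oplus L^n$ over a manifold $M$, with a smooth family $\lambda=(\lambda_k)_{k\geq0}$ of curved $L_\infty[1]$-structures on its fibers. Dually, $\lambda$ is a differential $Q$ on the algebra $\Sym L^\vee$. The zeros of $\lambda_0$ form the \emph{classical locus} $\pi_0(\M)$. The structure theorem compares the source of an \'etale fibration with its target by means of two kinds of embeddings. A \emph{transfer embedding} cuts down the fibers by homotopy transfer. A \emph{simple embedding} cuts down the base and the bundle $L^1$, and leaves the higher degrees alone. Precise definitions are in Section~\ref{sec:prelim}.

\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{thm:main}) {\it Every linear \'etale fibration $\M\to\N$ fits into a commutative diagram
$$\begin{tikzcd}
\cH\arrow[d,"\iota"'] & \Y\arrow[d]\arrow[l]\\
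\M\arrow[r] & \N
\end{tikzcd}$$
in which $\iota$ is a transfer embedding, $\Y\to\cH$ is a simple embedding, the base of $\Y$ contains $\pi_0(\M)$, and $\Y\to\N$ is a linear local isomorphism. The composition $\cH\to\N$ is a linear fibration, and is an isomorphism of bundles in degrees $\geq2$. For a trivial fibration, $\Y\to\N$ can be taken to be an isomorphism onto a neighborhood of $\pi_0(\N)$.}
\end{trivlist}

In \cite{BLX2}, the morphism $\iota$ is a finite composition of transfer embeddings. The kernel of the fibration is removed one degree at a time. Each stage applies the curved homotopy transfer theorem to the $L_\infty$-bundle produced by the stage before.

We write down equations for $\cH$ instead. Linear algebra provides a subbundle $B$ of the kernel, which consists of the boundaries of $\lambda_1$ at classical points, and we impose
\begin{equation}\label{eq:idea}
w=0\,,\qquad Qw=0\,,\qquad\text{for all $w\in B^\vee$}\,.
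\end{equation}
These functions are part of a free system of generators of $\Sym L^\vee$, and the ideal they generate is stable under $Q$, because $Q^2=0$. So they cut out an $L_\infty$-bundle $\cH$ in one stroke, and the transfer equations can then be read off. The homotopy transfer theorem is not used, and neither is any lemma of \cite{BLX2}. We need only splittings of bundle maps, the inverse function theorem for manifolds, and a partition of unity.

\subsubsection*{Inverse function theorem}

For completeness we also deduce the first application given in \cite{BLX2}.

\begin{trivlist}
\item {\bf Theorem B} (Corollary~\ref{cor:ift}) {\it A trivial fibration $\M\to\N$ has a section over some open neighborhood of $\pi_0(\N)$.}
\end{trivlist}

\subsubsection*{Earlier work}

The only earlier proof of the structure theorem known to us is that of \cite{BLX2}, which goes back to the e-print \cite{BLX0}. Amorim and Tu \cite{AT} prove a related inverse function theorem. Using curved homotopy transfer and obstruction theory, they construct a homotopy inverse near one classical point.

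Equations of the form \eqref{eq:idea} are not new. They express the elimination of contractible pairs, familiar from the minimal models of Sullivan \cite{Sul} and Kontsevich \cite{Kon}, and from the generalized auxiliary fields of Barnich, Grigoriev, Semikhatov and Tipunin \cite{BGST}. Closest to our Step~2 is the argument of Grigoriev and Rudinsky \cite[Section~3.4]{GR}, who obtain the minimal model of an uncurved $L_\infty$-algebra from such an ideal. The link between curved homotopy transfer and a gauge condition is the subject of Getzler's paper \cite{Get}. Our contribution is to apply this device to the kernel of a fibration, along the whole classical locus and in all degrees at once, and to show that the result is a single transfer embedding.

Our Step~1 extends a choice of splitting made in \cite[Lemma~2.3]{BLX2}; Seol \cite[Lemma~2.16]{Seol} uses a similar descending induction near one classical point. Step~3 is the transversality argument of \cite[Lemma~2.4]{BLX2}, without the connections. The lemma in Step~4 is a form of a classical fact (compare \cite[II.3.3]{God}). Its short proof replaces the compactness and covering argument of \cite[Lemma~2.5]{BLX2}.

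\subsection*{Notations and conventions}

Manifolds are smooth, Hausdorff and second countable. Vector bundles have finite rank and are identified with their sheaves of sections. The fiber of $V$ at $P$ is written $V_P$. The dual of a bundle in degree $i$ has degree $-i$, and $V[-1]$ is a copy of $V$ with all degrees raised by one.

\section{Preliminaries}\label{sec:prelim}

We fix the terminology, which is that of \cite{BLX1,BLX2}.

\subsubsection*{$L_\infty$-bundles}

Put $\A_L=\Sym_{\cO_M}L^\vee$. An $L_\infty$-bundle structure on $L$, with operations $\lambda_k:\Sym^kL\to L$ of degree $1$ for $k\geq0$, is the same as an $\cO_M$-linear derivation $Q$ of $\A_L$ of degree $1$ with $Q^2=0$. For $\xi\in L^\vee$, the component of $Q\xi$ in $\Sym^kL^\vee$ is $\pm\xi\lambda_k$. The signs will play no role.

A \emph{morphism} $(f,\phi):(M,L,\lambda)\to(N,L',\lambda')$ is a smooth map $f:M\to N$ together with a morphism of differential graded $\cO_M$-algebras $\phi^\sharp:f^\ast\A_{L'}\to\A_L$. It is described by bundle maps $\phi_k:\Sym^kL\to f^\ast L'$ of degree $0$, for $k\geq1$: the component of $\phi^\sharp\xi$ in $\Sym^kL^\vee$ is $\xi\phi_k$. In these terms, compatibility with the differentials reads
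\begin{equation}\label{eq:mor}
\phi\circ\lambda=\lambda'\bullet\phi\,.
\end{equation}
Here $\circ$ inserts $\lambda$ into one argument of $\phi$, and $\bullet$ inserts $\phi$ into all arguments of $\lambda'$. Both operations commute with applying a linear map to the output. The part of \eqref{eq:mor} without inputs is $\phi_1\lambda_0=f^\ast\lambda'_0$.

The morphism is \emph{linear} if $\phi=\phi_1$, and a \emph{fibration} if $f$ is a submersion and $\phi_1$ is surjective. It is \emph{\'etale} at $P\in\pi_0(\M)$ if $(T_Pf,\phi_1)$ is a quasi-isomorphism from the tangent complex
$$T_PM\xrightarrow{\,D_P\lambda_0\,}L^1_P\xrightarrow{\ \lambda_1\ }L^2_P\xrightarrow{\ \lambda_1\ }\ldots$$
to the tangent complex at $f(P)$. It is \emph{\'etale} if this holds at all points of $\pi_0(\M)$. A \emph{trivial fibration} is an \'etale fibration which is bijective on classical loci. A linear morphism is a \emph{local isomorphism} if $f$ is a local diffeomorphism and $\phi:L\to f^\ast L'$ is bijective.

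The following fact is standard.

\begin{lem}\label{lem:free}
Let $V$ and $W$ be graded vector bundles in negative degrees. A morphism of graded $\cO_M$-algebras $\Sym V\to\Sym W$ is an isomorphism if its linear part $V\to W$ is one.
\end{lem}
\begin{proof}
For degree reasons the morphism preserves the filtration by $\Sym^{\geq k}$, which is finite in each degree. On the associated graded algebras it is $\Sym$ of the linear part.
\end{proof}

\subsubsection*{Transfer embeddings and simple embeddings}

\begin{defn}\label{def:transfer}
Let $U\subset M$ be open. \textbf{Transfer data} over $U$ consist of bundle endomorphisms $\delta$ and $\eta$ of $L|_U$, of degrees $1$ and $-1$, and a finite filtration $L|_U=F_0\supset F_1\supset\ldots\supset0$ by graded subbundles, such that
\begin{items}
\item $\delta^2=0$, $\eta^2=0$ and $\eta\delta\eta=\eta$;
\item $\delta$ and $\eta$ preserve the filtration, and $\kappa=\lambda-\delta$ raises it:
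$$\kappa_k(F_{a_1},\ldots,F_{a_k})\subset F_{a_1+\ldots+a_k+1}\,,\qquad k\geq0\,.$$
\end{items}
Put $H=\ker[\delta,\eta]$, with inclusion $j$ and projection $\pi=\id-[\delta,\eta]$. A morphism $\iota:(U,H,\mu)\to\M$ over the inclusion $U\subset M$ is the \textbf{transfer embedding} of these data if
\begin{equation}\label{eq:transfer}
\iota=j-\eta\kappa\bullet\iota\,,\qquad \mu=\delta|_H+\pi\kappa\bullet\iota\,.
\end{equation}
\end{defn}

These are the equations which define the inclusion morphism of the homotopy transfer theorem \cite[Proposition~1.4]{BLX2}. They have at most one solution, because two solutions $\iota$ which agree modulo $F_a$ agree modulo $F_{a+1}$, by (ii). For the requirement in \cite{BLX2} that $U$ contain $\pi_0(\M)$, see Remark~\ref{rmk:U}.

\begin{defn}
Let $(U,H,\mu)$ be an $L_\infty$-bundle, $Y\subset U$ a submanifold, and $E^1\subset H^1|_Y$ a subbundle containing $\mu_0|_Y$. For $k\geq1$ the values of $\mu_k$ have degree $\geq2$, so $\mu$ restricts to a structure $\nu$ on $E=E^1\oplus H^{\geq2}|_Y$. The linear inclusion $(Y,E,\nu)\to(U,H,\mu)$ is called a \textbf{simple embedding}.
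\end{defn}

\section{\'Etale fibrations}

\subsection{The statement of the main theorem}

\begin{thm}\label{thm:main}
Let $(f,\phi)$ be a linear fibration from $\M=(M,L,\lambda)$ to $\N=(N,L',\lambda')$ which is \'etale at every point of a subset $Z\subset\pi_0(\M)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are a transfer embedding $\cH=(U,H,\mu)\to\M$ and a simple embedding $\Y=(Y,E,\nu)\to\cH$ such that
\begin{items}
\item $Z\subset Y\subset U$;
\item the composition $\cH\to\N$ is a linear fibration, and $H^{\geq2}\to f^\ast(L')^{\geq2}|_U$ is an isomorphism;
\item the composition $\Y\to\N$ is a linear local isomorphism.
\end{items}
\item If $f$ is injective on $\pi_0(\M)$, for instance if the fibration is trivial, then $\Y$ can be chosen so that $\Y\to\N|_{f(Y)}$ is a linear isomorphism.
\end{enumerate}
\end{thm}

For a trivial fibration and $Z=\pi_0(\M)$, the open set $f(Y)$ contains $\pi_0(\N)$. As in \cite{BLX2}, the submanifold $Y$ will be an open subset of the zero locus of a regular section, namely the component of $\mu_0$ in the kernel of $H^1\to f^\ast(L')^1$.

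\begin{rmk}\label{rmk:U}
When $Z=\pi_0(\M)$, the set $U$ contains $\pi_0(\M)$, as \cite[Definition~2.1]{BLX2} requires. For smaller $Z$, that requirement has to be read as $U\supset Z$, which is what the proof in \cite{BLX2} provides. No more is possible. Take $f=\id_\rr$, $L'=0$, trivial line bundles $L^1$ and $L^2$, $\lambda_0=0$, and $\lambda_1$ multiplication by the coordinate $t$. This fibration is \'etale where $t\neq0$. At the classical point $t=0$ the tangent complex has cohomology in degree $2$, which transfer embeddings preserve, so (ii) forces $0\notin U$.
\end{rmk}

The proof has four steps:
\begin{enumerate}[label=\textbf{Step~\arabic*.}, leftmargin=*, itemsep=0pt]
\item split the kernel of $\phi$ near $Z$;
\item define $\cH$ by the equations \eqref{eq:idea};
\item define $\Y$ by one more equation, on the base;
\item shrink $Y$ to make $f|_Y$ injective.
\end{enumerate}

\subsection{Step 1: splitting the kernel}

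Put $K^0=\ker Tf$, and $K^i=\ker(\phi:L^i\to f^\ast(L')^i)$ for $i\geq1$. These are vector bundles, and $\lambda_1K^i\subset K^{i+1}$ for $i\geq1$, because $\phi$ is linear. For $P\in Z$, the sequence
\begin{equation}\label{eq:exact}
0\longrightarrow K^0_P\xrightarrow{\,D_P\lambda_0\,}K^1_P\xrightarrow{\ \lambda_1\ }K^2_P\xrightarrow{\ \lambda_1\ }\ldots
\end{equation}
is the kernel of a surjective quasi-isomorphism, so it is exact.

\begin{lem}\label{lem:split}
Over an open neighborhood $U$ of $Z$ there are decompositions $K^i=B^i\oplus C^i$, for $i\geq1$, such that
\begin{items}
\item the composition $C^i\xrightarrow{\lambda_1}K^{i+1}\to B^{i+1}$ is an isomorphism;
\item $B^i_P=\ker(\lambda_1:K^i_P\to K^{i+1}_P)$ for all $P\in Z$.
\end{items}
\end{lem}
\begin{proof}
We descend from $i=n+1$, where $K^i=0$. Suppose that $K^{i+1}$ has been decomposed. For $P\in Z$, exactness and (ii) give $\lambda_1K^i_P=B^{i+1}_P$. So at $P$ the composition $K^i\to K^{i+1}\to B^{i+1}$ agrees with $\lambda_1$ and is surjective. Shrink $U$ to the open set where this composition is surjective. Let $B^i$ be its kernel, and $C^i$ any complement.
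\end{proof}

From now on we work over $U$. Choose a graded complement $S$ of $\ker\phi$ in $L$, so that $\phi:S\to f^\ast L'$ is an isomorphism. Put
$$R=B^1\,,\qquad H=R\oplus S\,,\qquad B=\bigoplus_{i\geq2}B^i\,,\qquad C=\bigoplus_{i\geq1}C^i\,.$$
Then $L=H\oplus B\oplus C$. Denote the three projections by $\pi$, $\beta$ and $\gamma$. By Lemma~\ref{lem:split}~(i),
$$\delta=\beta\lambda_1\gamma$$
maps $C$ isomorphically onto $B$.

\subsection{Step 2: the transfer embedding}

\begin{prop}\label{prop:H}
There are an $L_\infty$-bundle $\cH=(U,H,\mu)$ and a morphism $\iota:\cH\to\M$ over $U\subset M$ such that
\begin{equation}\label{eq:graph}
\pi\iota=\id_H\,,\qquad\beta\iota=0\,.
\end{equation}
\end{prop}
\begin{proof}
Consider the morphism of graded algebras
$$\Sym\big(H^\vee\oplus B^\vee\oplus B^\vee[-1]\big)\longrightarrow\A_L$$
which is the inclusion on $H^\vee\oplus B^\vee$, and is $w\mapsto Qw$ on $B^\vee[-1]$. All generators have negative degree, since $B$ starts in degree $2$. Modulo $H^\vee\oplus B^\vee$, the linear part of $Qw$ is $\pm w\delta\in C^\vee$. As $\delta:C\to B$ is invertible, our morphism has invertible linear part. By Lemma~\ref{lem:free} it is an isomorphism.

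Let $\I\subset\A_L$ be the ideal generated by $B^\vee$ and $QB^\vee$. We have just seen that $\A_L/\I=\Sym H^\vee$. Since $Q^2=0$, the ideal is stable under $Q$. So $Q$ descends to $\Sym H^\vee$, which defines $\mu$, and the quotient map defines $\iota$. The quotient map is the identity on $H^\vee$ and zero on $B^\vee$, which is \eqref{eq:graph}.
\end{proof}

It remains to recognize $\iota$.

\begin{lem}\label{lem:transfer}
The morphism $\iota$ is a transfer embedding, and $\mu=\pi\lambda\bullet\iota$.
\end{lem}
\begin{proof}
Put $\eta=(\delta|_C)^{-1}\beta$ and $\kappa=\lambda-\delta$. Then $\delta^2=\eta^2=0$, $\eta\delta=\gamma$ and $\delta\eta=\beta$. Hence $\eta\delta\eta=\eta$ and $\id-[\delta,\eta]=\pi$.

Give the summands $C^i$, $H^i$ and $B^i$ of $C$, $H$ and $B$ the weights
$$3i-1\,,\qquad 3i-2\,,\qquad 3i-4\,,$$
respectively, and let $F_a$ be the sum of the summands of weight $\geq a$. All weights are positive, so $\kappa_0\in F_1$. The bundles $C^i$ and $B^{i+1}$ have the same weight, so $\delta$ and $\eta$ preserve $F$. Now apply $\lambda_k$, for $k\geq1$, to inputs of total degree $m$. Their total weight is at most $3m-k$, while every component of the output has weight at least $3m-1$. So the weight increases strictly, except on the component $C^m\to B^{m+1}$ of $\lambda_1$. That component is $\delta$, which is absent from $\kappa$. Thus $(\delta,\eta,F)$ are transfer data.

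Apply $\pi$ and $\beta$ to the identity $\iota\circ\mu=\lambda\bullet\iota$. By \eqref{eq:graph} we get
$$\mu=\pi\lambda\bullet\iota\,,\qquad 0=\beta\lambda\bullet\iota\,.$$
Since $\pi\delta=0$ and $\delta|_H=0$, the first equation says that $\mu=\delta|_H+\pi\kappa\bullet\iota$. Since $\eta=\eta\beta$, the second gives $\eta\kappa\bullet\iota=-\eta\delta\iota=-\gamma\iota$. Therefore
$$\iota=(\pi+\beta+\gamma)\iota=j+\gamma\iota=j-\eta\kappa\bullet\iota\,,$$
and both equations \eqref{eq:transfer} hold.
\end{proof}

\subsection{Step 3: the simple embedding}

Let $u\in\Gamma(U,R)$ be the $R$-component of $\lambda_0$, which is also the $R$-component of $\mu_0=\pi\lambda_0$. Define
$$Y=\big\{P\in U\mid u(P)=0\text{ and }D_Pu:K^0_P\to R_P\text{ is bijective}\big\}\,.$$

\begin{lem}\label{lem:Y}
The set $Y$ contains $Z$, is open in the zero locus of $u$, and is a submanifold of $U$. The map $f|_Y:Y\to N$ is a local diffeomorphism.
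\end{lem}
\begin{proof}
Let $P\in Z$. By \eqref{eq:exact} and Lemma~\ref{lem:split}~(ii), $D_P\lambda_0$ maps $K^0_P$ isomorphically onto $R_P$. So its $R$-component $D_Pu$ does the same, and $P\in Y$.

Near any point $P\in Y$, trivialize $R$ and view $(f,u)$ as a map to $N\times\rr^r$. Its derivative at $P$ is invertible, because $T_Pf$ is surjective with kernel $K^0_P$. So it is a diffeomorphism from a neighborhood of $P$ onto an open set. In that neighborhood, $Y$ coincides with the preimage of $N\times\{0\}$, and the remaining claims follow.
\end{proof}

Deleting from $U$ the closed set of zeros of $u$ outside $Y$, we may assume that $u$ is regular, that is, transversal to the zero section, with zero locus $Y$. We have $H^{\geq2}=S^{\geq2}$, and $\mu_0|_Y$ takes values in $S^1$. Hence $E=S|_Y$ defines a simple embedding $\Y=(Y,E,\nu)\to\cH$.

\subsection{Step 4 and the proof of Theorem~\ref{thm:main}}

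\begin{lem}\label{lem:top}
Let $f:Y\to N$ be a local diffeomorphism. There is an open set $V\subset Y$ on which $f$ is injective, and which contains every point that is alone in its fiber.
\end{lem}
\begin{proof}
Cover $Y$ by open sets $Y_\alpha$ on which $f$ is injective. Let $(\rho_\alpha)$ be a partition of unity on $f(Y)$ subordinate to the open sets $f(Y_\alpha)$, and put
$$g(y)=\sum_{\alpha\,:\,y\in Y_\alpha}\rho_\alpha\big(f(y)\big)\,.$$
As the $Y_\alpha$ are open, $g$ is a sum of non-negative lower semicontinuous functions, so $V=\{g>1/2\}$ is open. If $\rho_\alpha(q)\neq0$, then $Y_\alpha$ has exactly one point over $q$. So for each $q\in f(Y)$, the values of $g$ on $f^{-1}(q)$ add up to $\sum_\alpha\rho_\alpha(q)=1$. Thus $V$ contains at most one point of each fiber, and contains every fiber consisting of a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
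Take $\cH$ from Step~2 and $\Y$ from Step~3. Then (i) holds by Lemma~\ref{lem:Y}. Since $\phi$ vanishes on $B\oplus C$, equation \eqref{eq:graph} gives
$$\phi\iota=\phi\pi\iota=\phi|_H\,.$$
This map is linear and surjective, with kernel $R$ concentrated in degree $1$, which proves (ii). It restricts to an isomorphism on $E=S|_Y$, and $f|_Y$ is a local diffeomorphism, which proves (iii).

For (2), let $P\in Z$ and $P'\in Y$ satisfy $f(P')=f(P)$. This common image is a classical point of $\N$, so $P'$ is a classical point of $\Y$ by (iii). Morphisms preserve classical points, so $P'\in\pi_0(\M)$, and hence $P'=P$. Thus every point of $Z$ is alone in its fiber of $f|_Y$. Replace $Y$ by the open set $V$ of Lemma~\ref{lem:top}. It still contains $Z$, and the local isomorphism $\Y\to\N|_{f(Y)}$ becomes an isomorphism.
\end{proof}

\section{Inverse function theorem}

We recover \cite[Theorem~3.1 and Corollary~3.2]{BLX2}, where the fibration need not be linear.

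\begin{cor}\label{cor:ift}
Let $(f,\phi):\M\to\N$ be a fibration which is \'etale at every point of $Z\subset\pi_0(\M)$. Then some linear local isomorphism $\Y\to\N$ lifts to a morphism $\Y\to\M$ whose image contains $Z$. If $f$ is injective on $\pi_0(\M)$, then $\Y$ can be taken to be the restriction of $\N$ to an open set. In particular, a trivial fibration has a section over an open neighborhood of $\pi_0(\N)$.
\end{cor}
\begin{proof}
Choose a projection $\theta$ of $L$ onto $K=\ker\phi_1$. The pair $(\theta,\phi)$ defines a morphism of graded algebras $\A_{K\oplus f^\ast L'}\to\A_L$ with invertible linear part. By Lemma~\ref{lem:free} it is an isomorphism, and we use it to transport $Q$. This replaces $\M$ by an isomorphic $L_\infty$-bundle, and the fibration by the linear projection $K\oplus f^\ast L'\to f^\ast L'$ (compare \cite[Proposition~1.1]{BLX2}). Now apply Theorem~\ref{thm:main}, taking $Z=\pi_0(\M)$ for the last assertion.
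\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
L.~Amorim and J.~Tu, \emph{The inverse function theorem for curved L-infinity spaces}, arXiv:2008.01747.

\bibitem{BGST}
G.~Barnich, M.~Grigoriev, A.~Semikhatov and I.~Tipunin, \emph{Parent field theory and higher-spin first-quantized systems}, Comm. Math. Phys. \textbf{260} (2005), 147--181.

\bibitem{BLX0}
K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{Derived differentiable manifolds}, arXiv:2006.01376.

\bibitem{BLX1}
K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{Differential graded manifolds of finite positive amplitude}, arXiv:2307.10242.

\bibitem{BLX2}
K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{On the structure of \'etale fibrations of $L_\infty$-bundles}, arXiv:2307.08179.

\bibitem{Get}
E.~Getzler, \emph{Maurer--Cartan elements and homotopical perturbation theory}, arXiv:1802.06736.

\bibitem{God}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

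\bibitem{GR}
M.~Grigoriev and D.~Rudinsky, \emph{Notes on the $L_\infty$-approach to local gauge field theories}, arXiv:2303.08990.

\bibitem{Kon}
M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{Seol}
S.~Seol, \emph{Atiyah class of DG manifolds of positive amplitude}, arXiv:2510.25308.

\bibitem{Sul}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
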